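\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tout}{\mathrm{out}}
\newcommand{\tin}{\mathrm{in}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}

\title{Directed and Undirected Vertex Connectivity in Sparse Graphs:\\ A Linear-Size Reduction and Near-Quadratic Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Fischer, Jiang, Mukhopadhyay and Yingchareonthawornchai reduced four variants of weighted vertex connectivity (global, single-source, all-pairs and Steiner) from directed to undirected graphs. Their reduction turns every graph with $n$ vertices and $m$ edges into one with $\Theta(n^2)$ edges. We show for which variants such a construction can be made sparse.

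For the all-pairs and Steiner variants, $m+3n$ edges suffice, so the directed and undirected problems are equivalent at every density. Consequently, assuming SETH, weighted Steiner vertex cut in undirected graphs requires $m^{3-o(1)}$ time, which is tight. For the global and single-source variants, we prove that the quadratic bound is optimal up to logarithmic factors among reductions whose output weights and offset are affine in the input weights. Such reductions need size $\Omega(n^2/\log^7 n)$ on some graphs with $O(n)$ edges, even with randomization and several non-adaptive calls. Finally, if the output must be unweighted, the all-pairs variant needs $\Omega(n^2)$ edges. Both size lower bounds are unconditional.
\end{abstract}

\section{Introduction}

Vertex connectivity asks for a cheapest set of vertices whose deletion disconnects an undirected graph, or destroys the strong connectivity of a directed graph. Progress has usually come first for undirected graphs. There the unweighted problem is solvable in almost-linear time~\cite{LNPSY25}, and the $\widetilde O(mn)$ bound of~\cite{HRG00} for the weighted problem was beaten in~\cite{CT25} before it was beaten for directed graphs in~\cite{CMT26}.

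Fischer, Jiang, Mukhopadhyay and Yingchareonthawornchai~\cite{FJMY25} showed that direction does not matter in dense graphs. From a vertex-weighted directed graph $G=(V,E,w)$ they build an undirected graph on two copies of $V$, in which minimum cuts weigh exactly $w(V)$ more than in $G$. This handles the global, single-source, all-pairs and Steiner variants. Each copy of $V$ is made into a clique, so the output has $\Theta(n^2)$ edges however sparse $G$ is, and the authors point to this loss in their concluding remarks. We ask whether the loss is necessary. The answer depends on the variant.

\begin{theorem}[Informal version of Theorem~\ref{thm:linear}]\label{thm:i1}
The weighted all-pairs and Steiner minimum vertex cut problems on a directed graph with $n$ vertices and $m$ edges reduce in linear time to the same problems on an undirected graph with $2n+2$ vertices and $m+3n$ edges. The directed global and single-source problems reduce to the undirected Steiner problem on that graph.
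\end{theorem}

The construction is elementary: it replaces each clique by a star with a heavy center. Because it keeps graphs sparse, it transfers lower bounds that are stated in terms of $m$.

\begin{corollary}\label{cor:seth}
Assuming the Strong Exponential Time Hypothesis (SETH), for no $\varepsilon>0$ can a Steiner minimum vertex cut of an undirected graph with polynomially bounded vertex weights be found in $O(m^{3-\varepsilon})$ time.
\end{corollary}

One maximum flow per pair of terminals takes $m^{3+o(1)}$ time~\cite{CKL22}, so the exponent is tight. Abboud, Krauthgamer and Trabelsi~\cite{AKT20} proved the cubic bound for the all-pairs problem. For the Steiner problem, the earlier bound we know of is $m^{2-o(1)}$, for combinatorial algorithms on unweighted graphs~\cite{HLSW23}.

\paragraph{Global and single-source cuts.}
Theorem~\ref{thm:i1} does not reduce the global problem to the global problem, because the center of a star is by itself one side of a spurious cheap cut. Our main technical result is that no other gadget avoids this defect. Call a reduction \emph{affine} if the output graph depends arbitrarily on $(V,E)$, while the output weights and the difference between the two optimal values are affine functions of $w$. The reductions of~\cite{FJMY25} and of Theorem~\ref{thm:i1} are both affine.

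\begin{theorem}[Informal version of Theorem~\ref{thm:affine}]\label{thm:i2}
There are directed graphs with $n$ vertices and $O(n)$ edges for which every affine reduction from the global or single-source problem to the undirected global or single-source problem has size $\Omega(n^2/\log^7 n)$.
\end{theorem}

The bound holds even if the reduction adds any number of vertices, takes the minimum over several undirected instances, and is randomized with one-sided error.

\paragraph{Unweighted graphs.}
The reduction of~\cite{FJMY25} keeps unweighted graphs unweighted, whereas Theorem~\ref{thm:i1} introduces two heavy vertices. For a terminal set $T$ we also give a version without them that has $O(m+n|T|)$ edges. For all pairs, the heavy vertices cannot be avoided, and here no affinity assumption is needed.

\begin{theorem}[Informal version of Theorem~\ref{thm:unweighted}]\label{thm:i3}
There are unweighted acyclic graphs of bounded degree for which every unweighted undirected graph that reproduces their pairwise connectivities, up to a monotone rescaling, has $\Omega(n^2)$ edges.
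\end{theorem}

\paragraph{Comparison to edge connectivity.}
Fleischmann, Li, Saranurak and Wang~\cite{FLSW26} recently reduced directed global minimum \emph{edge} cut to maximum flows of total size $\widetilde O(m)$. Their instances are chosen adaptively and depend on the weights. Our hard graph for Theorem~\ref{thm:i2} is a subdivided edge cut instance, so their algorithm solves it quickly. Theorem~\ref{thm:i2} therefore limits a type of reduction, and is not a lower bound on running time.

\paragraph{Related work and borrowed ideas.}
The two copies of $V$ and the offset $w(V)$ come from~\cite{FJMY25}. Two extra vertices joined to the rest of the graph also appear in the reduction from directed to undirected maximum flow~\cite{Lin09}. The directed instance behind Corollary~\ref{cor:seth} adapts that of Krauthgamer and Trabelsi~\cite{KT18}. Our lower bound uses the lattice of minimum cuts~\cite{PQ80}, a vertex version of the three-cut inequality familiar from the cactus representation~\cite{DKL76}, and the device of choosing a vertex by weight outside a neighborhood (see~\cite{CT25,CMT26}). Crossing vertex cuts are studied in depth in~\cite{PY21}. The graph for Theorem~\ref{thm:i3} follows Kelly's construction~\cite{Kel81}. Lower bounds for extended formulations~\cite{FP15,PP26} are similar in spirit to Theorem~\ref{thm:i2}. They concern a single linear program, whereas a global cut instance is a minimum over many of them.

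\section{Preliminaries}

Graphs have no loops or parallel edges. Input weights are positive integers, and $w(S)=\sum_{v\in S}w(v)$. In an undirected graph, $N(A)$ is the set of vertices outside $A$ with a neighbor in $A$, and $N[A]=A\cup N(A)$.

\paragraph{Vertex cuts.}
A \emph{cut} is a partition $(L,S,R)$ of the vertices with $L,R\neq\emptyset$ and no edge from $L$ to $R$. Its \emph{sides} are $L$ and $R$, its \emph{separator} is $S$, and its weight is $w(S)$. We write $\kappa_G(s,t)$ for the least weight of a cut with $s\in L$ and $t\in R$. This is $\infty$ if $s=t$ or $(s,t)$ is an edge.

\paragraph{The variants.}
For $P,Q\subseteq V$, let $\kappa_G(P,Q)=\min_{s\in P,\,t\in Q}\kappa_G(s,t)$. The \emph{global} problem asks for a cut attaining $\kappa_G(V,V)$. The \emph{single-source} and \emph{single-sink} problems ask for $\kappa_G(\{s\},V)$ and $\kappa_G(V,\{t\})$, and the \emph{Steiner} problem with terminals $T$ asks for $\kappa_G(T,T)$. The \emph{all-pairs} problem asks for every $\kappa_G(s,t)$.

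\section{A Linear-Size Reduction}

The following theorem covers all of these variants at once.

\begin{theorem}\label{thm:linear}
Given a directed graph $G=(V,E,w)$ with $n$ vertices and $m$ edges, one can build in $O(m+n)$ time an undirected graph $G'$ with $2n+2$ vertices, $m+3n$ edges and weights at most $2w(V)$. It contains two copies $V_\tout,V_\tin$ of $V$ and satisfies the following.
\begin{enumerate}[(a)]
\item $\kappa_{G'}(s_\tout,t_\tin)=\kappa_G(s,t)+w(V)$ for all $s,t\in V$.
\item If $\kappa_G(P,Q)<\infty$ and $T'=P_\tout\cup Q_\tin$, then $\kappa_{G'}(T',T')=\kappa_G(P,Q)+w(V)$.
\end{enumerate}
In both cases an optimal cut of $G'$ yields an optimal cut of $G$ in $O(n)$ time.

If $P$ and $Q$ are given in advance, then (b), and (a) for $s\in P$ and $t\in Q$, also hold for a graph $G'_{P,Q}$ with $2n$ vertices and at most $m+n+n(|P|+|Q|)$ edges, which is unweighted whenever $G$ is.
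\end{theorem}

\paragraph{Construction.}
Take copies $v_\tout$ and $v_\tin$ of each $v\in V$, both of weight $w(v)$. Add the edge $\{v_\tout,v_\tin\}$ for each $v\in V$ and the edge $\{u_\tout,v_\tin\}$ for each $(u,v)\in E$. Then complete the graph in one of two ways.
\begin{itemize}
\item For $G'$, add \emph{hubs} $a$ and $b$ of weight $2w(V)$. Join $a$ to all of $V_\tout$ and $b$ to all of $V_\tin$.
\item For $G'_{P,Q}$, join each vertex of $P_\tout$ to the rest of $V_\tout$, and each vertex of $Q_\tin$ to the rest of $V_\tin$.
\end{itemize}
The graph of~\cite{FJMY25} is $G'_{V,V}$.

\subsection{Basic Facts}

Call a cut of either graph \emph{aligned} if its sides are $L_\tout\cup\{a\}$ and $R_\tin\cup\{b\}$ for nonempty $L,R\subseteq V$. In $G'_{P,Q}$ the hubs are omitted from this definition.

\begin{proposition}\label{prop:aligned}
Nonempty sets $L,R\subseteq V$ define an aligned cut if and only if they are the sides of a cut $(L,S,R)$ of $G$. The aligned cut then has weight $w(V)+w(S)<2w(V)$.
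\end{proposition}
\begin{proof}
There is no edge between $L_\tout$ and $R_\tin$ exactly when $L\cap R=\emptyset$ and $G$ has no edge from $L$ to $R$. The hubs add no edge between the sides. The weight is $2w(V)-w(L)-w(R)=w(V)+w(S)$.
\end{proof}

\begin{proposition}\label{prop:forced}
In $G'$, every cut of weight less than $2w(V)$ that separates two vertices of $V_\tout\cup V_\tin$ is aligned. In $G'_{P,Q}$, every cut that separates two vertices of $P_\tout\cup Q_\tin$ is aligned.
\end{proposition}
\begin{proof}
In $G'$, the separator contains no hub. So the vertices of $V_\tout$ outside the separator are on the side of $a$, and those of $V_\tin$ are on the side of $b$. The two separated vertices therefore lie in different copies, the hubs lie on different sides, and the cut is aligned.

In $G'_{P,Q}$, the sets $P_\tout$ and $Q_\tin$ are cliques, so the separated vertices are some $s_\tout\in P_\tout$ and $t_\tin\in Q_\tin$. As $s_\tout$ is adjacent to the rest of $V_\tout$, the side of $t_\tin$ avoids $V_\tout$. Likewise the side of $s_\tout$ avoids $V_\tin$.
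\end{proof}

\subsection{Combining Together}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
The size bounds follow from the construction. If $\kappa_G(s,t)=\infty$, then $s_\tout$ and $t_\tin$ are adjacent and (a) holds. Otherwise, and also in (b), Proposition~\ref{prop:aligned} gives a feasible cut of weight less than $2w(V)$. By Proposition~\ref{prop:forced}, every optimal cut is then aligned. An aligned cut separates $s_\tout$ from $t_\tin$ exactly when $s\in L$ and $t\in R$. It separates two vertices of $T'$ exactly when $L$ meets $P$ and $R$ meets $Q$. Proposition~\ref{prop:aligned} now gives the values and the cuts.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:seth}]
In the 3-Orthogonal-Vectors problem we are given sets $\mathcal X,\mathcal Y,\mathcal Z$ of $N$ vectors in $\{0,1\}^\Delta$, where $\Delta\ge2$. We must decide whether some triple $(x,y,z)$ is \emph{orthogonal}, meaning that $x_iy_iz_i=0$ for all $i$. By the reduction of~\cite{Wil05}, SETH implies that for every $\varepsilon>0$ there is a $\gamma$ such that dimension $\Delta=\gamma\log N$ cannot be solved in $O(N^{3-\varepsilon})$ time.

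Build a directed graph $G$ as follows, where $i\in[\Delta]$, $\beta\in\{0,1\}$ and $y\in\mathcal Y$. The elements of $\mathcal X$ and $\mathcal Z$ and the vertices $u_{y,i,\beta}$ have weight $1$. The vertices $v_y$ have weight $\Delta-1$. The vertices $p_{i,\beta}$, $e_i$ and $o$ have weight $N\Delta+1$. The edges are
\[
x\to p_{i,x_i},\qquad p_{i,\beta}\to u_{y,i,\beta}\to v_y\to o\to z,\qquad
u_{y,i,1}\to e_i\ \text{ if }y_i=1,\qquad e_i\to z\ \text{ if }z_i=1.
\]
Fix $x$ and $z$. Deleting the $N\Delta$ vertices $u_{y,i,x_i}$ separates $x$ from $z$, so a minimum cut contains no vertex of weight $N\Delta+1$. Hence we can treat each $y$ separately. We must delete $v_y$ or all $\Delta$ vertices $u_{y,i,x_i}$, and we must also delete each $u_{y,i,1}$ with $x_iy_iz_i=1$. The least cost is $\Delta-1$ if $(x,y,z)$ is orthogonal and $\Delta$ otherwise. So $\kappa_G(\mathcal X,\mathcal Z)<N\Delta$ if and only if an orthogonal triple exists. Theorem~\ref{thm:linear}(b) turns this into an undirected Steiner instance with $O(N\Delta)$ edges and weights $O(N\Delta^2)$.
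\end{proof}

\section{A Lower Bound for Global and Single-Source Cuts}

We first define the reductions to which the bound applies. Fix a directed graph $G=(V,E)$ and either its global problem or a single-source or single-sink problem. Let $\kappa(w)$ be the optimal value under weights $w$.

\begin{definition}\label{def:affine}
A \emph{gadget} consists of an undirected graph $H$, affine functions $\omega_x(w)$ for $x\in V(H)$, an affine function $h(w)$, and optionally a root $\rho\in V(H)$. The \emph{cuts of the gadget} are all cuts of $H$ if there is no root, and otherwise those with $\rho$ on one side. For every positive integer vector $w$, we require that all $\omega_x(w)$ are positive and that every cut $(A,S,B)$ of the gadget satisfies
\begin{equation}\label{eq:sound}
\sum_{x\in S}\omega_x(w)-h(w)\ \ge\ \kappa(w).
\end{equation}
The \emph{size} of the gadget is $|V(H)|+|E(H)|$.

An \emph{affine reduction} is a finitely supported distribution over finite lists of gadgets with the following property. For every $w$, with probability at least $1/2$, some cut of some gadget in the list attains equality in~\eqref{eq:sound}. Its size is the expected total size of the list.
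\end{definition}

The reduction of~\cite{FJMY25} is a single gadget of size $\Theta(n^2)$ with $h(w)=w(V)$. In the single-source case its root is $s_\tout$.

\begin{theorem}\label{thm:affine}
For infinitely many $n$ there is a directed graph $G$ with $n$ vertices and $O(n)$ edges, and a vertex $r$, such that every affine reduction for the global problem, or for the single-sink problem with sink $r$, has size $\Omega(n^2/\log^7n)$. Reversing the edges gives the same bound for the single-source problem.
\end{theorem}

The graph has exponentially many candidate minimum cuts, which we call spiders, and each must be matched by a cut of a gadget. We show that the sides of almost all these gadget cuts have nearly linear volume. We then show that the cuts for disjoint spiders can share little of this volume. Since there are nearly linearly many disjoint spiders, the bound follows.

\paragraph{Construction.}
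Let $d$ be a large integer, and put $q=2^d$, $\ell=10d$ and $K=1+\ell d$. Take $\ell$ butterfly graphs with layers $0,\dots,d$. Each layer is a copy of $\{0,1\}^d$, and a vertex of layer $i-1$ is adjacent to a vertex of layer $i$ when their labels agree outside coordinate $i$. Identify the layers $0$ of all the butterflies and call these $q$ vertices \emph{centers}. The vertices of the layers $d$ are \emph{leaves}. Let $U$ be the resulting set of $qK$ vertices.

The directed graph $D$ has vertex set $U\cup\{r\}$. It has both orientations of every butterfly edge and an \emph{exit arc} $(u,r)$ for every $u\in U$. We obtain $G$ from $D$ by subdividing every arc with an \emph{arc vertex} and then adding an edge $(r,u)$ for every $u\in U$. Thus $G$ has $n=\Theta(qd^2)$ vertices and $O(n)$ edges.

Each center is joined to each leaf by a unique path that visits the layers in increasing order. A \emph{spider} is the vertex set formed by one center and $\ell$ such paths, one in each butterfly. There are $q^\ell$ spiders with each center, and each has $K$ vertices. In a uniformly random spider, the vertex in any given layer is uniform. So each $u\in U$ belongs to it with probability $1/q$.

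\subsection{Basic Facts}

Let $c$ be a vector of positive integer weights on the arcs of $D$. For $\emptyset\ne X\subseteq U$, let $\chi_X$ be the indicator vector of the arcs leaving $X$, and put
\[
\lambda(c)=\min_{\emptyset\neq X\subseteq U}\langle\chi_X,c\rangle .
\]
We call $X$ \emph{tight at $c$} if it attains this minimum. In $G$, give each arc vertex the weight of its arc, and give every other vertex the weight $1+\sum_e c_e$. These weights are affine in $c$, so we may regard the functions $\omega_x$ and $h$ of a gadget as affine functions of $c$.

\begin{proposition}\label{prop:lambda}
Under these weights, the global problem and the single-sink problem with sink $r$ both have value $\lambda(c)$.
\end{proposition}
\begin{proof}
Given $X$, let $L$ consist of $X$ and the arcs inside $X$, and let $S$ consist of the arcs leaving $X$. This defines a cut with $r\in R$ and weight $\langle\chi_X,c\rangle$. Hence an optimal cut $(L,S,R)$ has only arc vertices in $S$. An arc vertex in $L$ then has its head in $L$, and one in $R$ has its tail in $R$. So both sides contain vertices of $D$. The edges $(r,u)$ now force $r\in R$. Thus $X=L\cap U$ is nonempty, and $S$ contains every arc leaving $X$.
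\end{proof}

\begin{proposition}\label{prop:weights}
\begin{enumerate}[(a)]
\item For every nonempty family of pairwise disjoint spiders, there is a $c$ at which the tight sets are exactly these spiders.
\item For every center $z$, there is a $c$ at which all spiders with center $z$ are tight.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Let $M$ be the number of arcs. Call an arc \emph{heavy} if it lies inside a spider of the family, or if it is the exit arc of a vertex in none of them. Give heavy arcs weight $4M$ and all other arcs weight $1$. Then raise the exit arc of the center of each spider until the arcs leaving that spider weigh $3M$ in total. Each raised arc weighs more than $2M$. A set that no heavy arc leaves is a union of spiders of the family, and a union of two or more costs more than $4M$.

(b) Let $\cT$ be the union of the spiders with center $z$. In each butterfly, its vertices in layer $i$ are those that agree with $z$ beyond coordinate $i$. For $i\ge1$, each of them has exactly one neighbor in $\cT$ in layer $i-1$. So $\cT$ induces a tree, which we root at $z$.

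Let $g(u)\geq1$ be the number of arcs from $u\in\cT$ to vertices outside $\cT$. Give the arc from the parent of $u$ to $u$ the weight $\sum_v g(v)$, where $v$ ranges over the subtree of $u$. Give weight $g(\cT)+1$ to all arcs from a child to its parent and to the exit arcs of vertices outside $\cT$. Give all other arcs weight $1$. A nonempty set of cost at most $g(\cT)$ lies in $\cT$ and is closed under taking parents. Every such closed set $X$ costs exactly $g(X)+g(\cT\setminus X)=g(\cT)$.
\end{proof}

Part (b) is where we need $D$ to be directed: the two orientations of a tree edge get different weights.

\begin{proposition}\label{prop:rank}
A linear subspace of dimension at most $q/2$ contains $\chi_X$ for at most $(q/2)^\ell$ spiders $X$ with any given center. In particular, it does so for at most a $q^{-10}$ fraction of all spiders.
\end{proposition}
\begin{proof}
Restricted to the exit arcs of the leaves of one butterfly, $\chi_X$ is the unit vector of the leaf that $X$ uses. So the spiders in the subspace use at most $q/2$ leaves of each butterfly. Finally, $2^{-\ell}=q^{-10}$.
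\end{proof}

\subsection{Spiders in a Gadget}

Until Section~\ref{sec:combine}, fix a gadget of size $\sigma\le q^2$. The \emph{cost} of a cut $(A,S,B)$ is the affine function $\sum_{x\in S}\omega_x(c)-h(c)$. The cut \emph{represents} a spider $X$ if its cost equals $\langle\chi_X,c\rangle$ for all $c$. Fix one representative for each represented spider. If $X$ is tight at $c$, then by~\eqref{eq:sound} its representative is a minimum cut of the gadget at $c$.

Call a pair $(x,y)$ of vertices of $H$ \emph{allowed} if the gadget has no root or $y=\rho$. There are at most $q^4$ allowed pairs. For an allowed pair, a spider \emph{fits} $(x,y,\nu)$ if its representative can be written as $(A,S,B)$ with $x\in A$, $y\in B$ and $|A\cup S|\le\nu$. When we discuss spiders that fit a triple, we always order the sides in this way.

The \emph{code} of a cut $(A,S,B)$ is the set
\[
I=\bigl((A\cup S)\times\{0\}\bigr)\cup\bigl(A\times\{1\}\bigr).
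\]
The cost of the cut is $-h+\sum_{(v,0)\in I}\omega_v-\sum_{(v,1)\in I}\omega_v$. So there are fixed vectors $f_\emptyset$ and $a_e$, for $e\in V(H)\times\{0,1\}$, such that the linear part of the cost is
\begin{equation}\label{eq:modular}
f_I=f_\emptyset+\sum_{e\in I}a_e .
\end{equation}

\begin{lemma}\label{lem:lattice}
Consider spiders that fit a common triple $(x,y,\nu)$ and are all tight at $c$. Let $\cD$ be the closure of their codes under union and intersection. Then every $I\in\cD$ is the code of a minimum cut $(A,S,B)$ of the gadget at $c$, with $x\in A$ and $S=N(A)$. Moreover, $f_I$ is a convex combination of vectors $\chi_X$ with $X$ tight at $c$.
\end{lemma}
\begin{proof}
Take two cuts with sides $A,B$ and $A',B'$, where $x\in A\cap A'$ and $y\in B\cap B'$. The intersection of their codes is the code of the cut with sides $A\cap A'$ and $B\cup B'$. The union is the code of the cut with sides $A\cup A'$ and $B\cap B'$. Both are again cuts of the gadget separating $x$ from $y$, and their costs add up to the sum of the original costs. By~\eqref{eq:sound} and induction, every member of $\cD$ costs exactly $\lambda(c)$ at $c$, and exactly $2\lambda(c)$ at $2c$. Weights are positive, so a vertex of $S$ with no neighbor in $A$ could be moved to $B$ at a gain. Hence $S=N(A)$.

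The values at $c$ and $2c$ show that the cost has no constant term. So $\langle f_I,c'\rangle\ge\lambda(c')$ for all positive integer $c'$, and by scaling and continuity for all positive real $c'$. Equality holds at $c$. If $f_I$ were outside the stated convex hull, some direction $u$ would satisfy $\langle f_I,u\rangle<\langle\chi_X,u\rangle$ for every $X$ tight at $c$. The inequality would then fail at $c'=c+\varepsilon u$ for small $\varepsilon>0$.
\end{proof}

\subsection{Most Representatives Have Large Sides}

Call a spider \emph{thin} if it fits $(x,y,q/4)$ for some allowed pair $(x,y)$. The next lemma is the reason that thin spiders are rare.

\begin{lemma}\label{lem:three}
Let three distinct spiders with the same center fit a common triple $(x,y,\nu)$, and let $(A_i,S_i,B_i)$ be their representatives. Then $A_i\subseteq N[A_j]\cup N[A_k]$ for some ordering $i,j,k$ of $1,2,3$.
\end{lemma}
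\begin{proof}
Take $c$ from Proposition~\ref{prop:weights}(b), and write $\omega$ for the weights of $H$ at $c$. All three cuts have the minimum weight $\kappa'$, and $N[A_i]=A_i\cup S_i$. If the claim fails, the four sets
\[
A_1\cap A_2\cap A_3,\qquad A_1\cap B_2\cap B_3,\qquad B_1\cap A_2\cap B_3,\qquad B_1\cap B_2\cap A_3
\]
are all nonempty. Each such set $C$ lies in some $A_i$, so $y\notin N[C]$ and therefore $\omega(N(C))\ge\kappa'$.

A vertex $v\in N(C)$ with $v\notin S_i$ lies on the same side of the $i$th cut as $C$. Among the patterns $AAA$, $ABB$, $BAB$, $BBA$, any two positions determine the pattern, and any one position leaves two patterns. So a vertex that lies in exactly $0$, $1$, $2$ or $3$ of the separators belongs to at most $0$, $1$, $2$ or $4$ of the sets $N(C)$, respectively. Summing weights gives
\[
4\kappa'\le\omega(S_1)+\omega(S_2)+\omega(S_3)+\omega(S_1\cap S_2\cap S_3)=3\kappa'+\omega(S_1\cap S_2\cap S_3).
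\]
Since weights are positive, $S_1=S_2=S_3$. The three cuts then have the same cost function, which is impossible for distinct spiders.
\end{proof}

\begin{lemma}\label{lem:thin}
At most a $5q^{-6}$ fraction of the spiders are thin.
\end{lemma}
\begin{proof}
Fix a center $z$ and an allowed pair $(x,y)$. Suppose that $p\ge3$ spiders with center $z$ fit $(x,y,q/4)$. By Lemma~\ref{lem:three}, among any three of them one has its side $A$ covered by the sets $N[A]$ of the other two. So some pair covers at least $\binom p3/\binom p2=(p-2)/3$ of them. The sides $A$ of these covered spiders lie in a common set $Y$ with $|Y|\le q/2$.

Apply Lemma~\ref{lem:lattice} to the covered spiders, with $c$ from Proposition~\ref{prop:weights}(b). Every member of $\cD$ is determined by its side $A$, which is a nonempty subset of $Y$. So a maximal chain $I_1\subsetneq\dots\subsetneq I_b$ in $\cD$ has $b\le q/2$. For $I\in\cD$, maximality implies that $(I\cap I_j)\cup I_{j-1}$ is $I_{j-1}$ or $I_j$. Hence $I$ is the union of $I_1$ and some of the differences $I_j\setminus I_{j-1}$. By~\eqref{eq:modular}, $f_I$ lies in the span of $f_{I_1},\dots,f_{I_b}$.

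This span has dimension at most $q/2$ and contains $\chi_X$ for every covered spider $X$. Proposition~\ref{prop:rank} gives $p\le3(q/2)^\ell+2\le5q^{\ell-10}$, and this bound is trivial if $p<3$. Now sum over the centers and the at most $q^4$ allowed pairs.
\end{proof}

\subsection{Disjoint Spiders Share Little}

Call a spider \emph{good} if it is represented and not thin. Put $k=\lfloor q/(4K)\rfloor$, and draw $X_1,\dots,X_k$ independently and uniformly from all spiders. Let $\cM$ consist of the drawn spiders that are good and disjoint from all the other drawn spiders. Define $\cM_{-i}$ in the same way from the sample with $X_i$ removed. If $X_i\in\cM$, then $\cM_{-i}=\cM\setminus\{X_i\}$.

Let $\nu$ range over the $d+3$ powers of two from $q/2$ to $2q^2$. For $i,t\in[k]$ and an allowed pair $(x,y)$, consider the members of $\cM_{-i}$ that fit $(x,y,\nu)$. Let $W_i(x,y,\nu,t)$ be the subspace spanned by
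\begin{itemize}
\item their vectors $\chi_X$, and
\item the vectors $a_e$ for which $e$ lies in exactly $t-1$ of their codes.
\end{itemize}
Call the sample \emph{generic} if none of these subspaces both contains $\chi_{X_i}$ and has dimension at most $q/2$. Each $W_i(x,y,\nu,t)$ is independent of $X_i$, and there are at most $q^7$ choices of $(i,x,y,\nu,t)$. By Proposition~\ref{prop:rank}, the sample fails to be generic with probability at most $q^{-3}$.

\begin{lemma}\label{lem:share}
In a generic sample, for each allowed pair $(x,y)$ and each $\nu$, at most $40\nu/q$ members of $\cM$ fit $(x,y,\nu)$.
\end{lemma}
\begin{proof}
Suppose that $p$ members fit. Since $\nu\ge q/2$, we may assume $p\ge3$. Let $J_t$ be the set of elements lying in at least $t$ of their $p$ codes, and let $n_t$ be the number of elements lying in exactly $t$ of them.

Fix $t$ with $2\le t\le p-1$. The set $J_t$ is a union of intersections of codes. By Proposition~\ref{prop:weights}(a) and Lemma~\ref{lem:lattice}, $f_{J_t}$ is a convex combination of the $p$ vectors $\chi_X$. Choose a member $X_i$ with a positive coefficient. Let $J'_t$ be the set of elements lying in at least $t$ of the other $p-1$ codes. By the same argument, $f_{J'_t}$ is a convex combination of the other $p-1$ vectors.

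We have $J'_t\subseteq J_t$, and every element of $J_t\setminus J_t'$ lies in exactly $t-1$ of the other codes. So~\eqref{eq:modular} shows that $f_{J_t}\in W_i(x,y,\nu,t)$. As $\chi_{X_i}$ has a nonzero coefficient in $f_{J_t}$, it lies in this subspace too. The sample is generic, so the subspace has dimension more than $q/2$. It is spanned by at most $(p-1)+n_{t-1}+n_t$ vectors, and $p\le k\le q/4$. Therefore
\[
n_{t-1}+n_t>q/4\qquad\text{for all }2\le t\le p-1 .
\]
Each code has at most $2\nu$ elements, so
\[
2\nu p\ \ge\ \sum_t t\,n_t\ \ge\ \frac12\sum_{t=2}^{p-1}(t-1)(n_{t-1}+n_t)\ \ge\ \frac{q(p-1)(p-2)}{16}\ \ge\ \frac{qp(p-3)}{16}.
\]
Thus $p\le3+32\nu/q\le40\nu/q$.
\end{proof}

\begin{lemma}\label{lem:count}
In a generic sample, $|\cM|\le320(d+3)\sigma/q$.
\end{lemma}
\begin{proof}
Assume that $\cM\neq\emptyset$. By Proposition~\ref{prop:weights}(a), choose $c$ at which all members of $\cM$ are tight. Let $\omega$ denote the weights of $H$ at $c$, and let $\kappa'$ be the minimum weight of a cut of the gadget. Order the sides of each representative $(A,S,B)$ so that $\rho\in B$ if there is a root, and $\omega(A)\le\omega(B)$ otherwise.

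We claim that, for each $x$ and $\nu$, at most $80\nu/q$ members have $x\in A$ and $|A\cup S|\le\nu$. With a root, this follows from Lemma~\ref{lem:share} with $y=\rho$. Without a root, put $Z=V(H)\setminus N[\{x\}]$. Each such member has $B\subseteq Z$. In particular $Z\ne\emptyset$, so $N(\{x\})$ is a separator and weighs at least $\kappa'$. Hence
\[
\omega(Z)\le\omega(V(H))-\kappa'=\omega(A)+\omega(B)\le2\omega(B).
\]
By averaging, some $y\in Z$ lies in $B$ for at least half of these members. Those members fit $(x,y,\nu)$, and Lemma~\ref{lem:share} gives the claim.

Let $\mu(A)=\sum_{x\in A}(1+\deg_H(x))$, so that $\mu(V(H))\le2\sigma\le 2q^2$. Members of $\cM$ are not thin and have $S=N(A)$, so $\mu(A)\ge|A\cup S|>q/4$. Each member therefore has $\nu/2<\mu(A)\le\nu$ for one of the $d+3$ values of $\nu$. If $p_\nu$ members belong to $\nu$, then summing $\mu(A)$ over them and using the claim gives
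\[
p_\nu\cdot\frac\nu2\ \le\ \sum_{x\in V(H)}(1+\deg_H(x))\cdot\frac{80\nu}{q}\ \le\ \frac{160\sigma\nu}{q}.
\]
So $p_\nu\le320\sigma/q$ for each $\nu$.
\end{proof}

\subsection{Combining Together}\label{sec:combine}

\begin{lemma}\label{lem:fraction}
A gadget of size $\sigma$ represents at most an $O(\sigma d^3/q^2)$ fraction of the spiders.
\end{lemma}
\begin{proof}
We may assume $1\le\sigma\le q^2$. Let $\varphi$ be the fraction of good spiders. Given $X_i$, each other drawn spider meets it with probability at most $K/q$. So $\mathbb E|\cM|\ge k\varphi(1-kK/q)\ge k\varphi/2$. On the other hand, Lemma~\ref{lem:count} gives $\mathbb E|\cM|\le320(d+3)\sigma/q+kq^{-3}$. Since $k=\Theta(q/d^2)$, we get $\varphi=O(\sigma d^3/q^2)$. By Lemma~\ref{lem:thin}, the thin spiders add at most $5q^{-6}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
Fix an affine reduction and a spider $X$. By Proposition~\ref{prop:weights}(a), $X$ is the only tight set throughout a nonempty open cone of weight vectors. The gadgets in the support of the reduction have finitely many cuts. The cost of a cut that does not represent $X$ agrees with $\langle\chi_X,\cdot\rangle$ on at most a hyperplane. Finitely many hyperplanes cannot cover the integer points of an open cone, so we can choose a positive integer vector $c$ in the cone and outside all of them.

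At this $c$, every cut attaining equality in~\eqref{eq:sound} represents $X$. So $X$ is represented in some gadget of the random list with probability at least $1/2$. Averaging over $X$ and applying Lemma~\ref{lem:fraction} to each gadget, the expected total size is $\Omega(q^2/d^3)$. Since $n=\Theta(qd^2)$ and $d=\Theta(\log n)$, this is $\Omega(n^2/\log^7n)$.
\end{proof}

\section{A Lower Bound for Unweighted All-Pairs Cuts}

The last result places no restriction on how the undirected graph is obtained.

\begin{theorem}\label{thm:unweighted}
For every $p\ge3$ there is an unweighted directed acyclic graph $G$ with $4p$ vertices and bounded degree that has the following property. Let $H$ be an unweighted undirected graph. Suppose that there are maps $\phi,\psi\colon V(G)\to V(H)$ and a nondecreasing function $g$ with
\[
\kappa_G(s,t)=g\bigl(\kappa_H(\phi(s),\psi(t))\bigr)\qquad\text{for all }s\neq t.
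\]
Then $H$ has at least $p(p-2)/2$ edges.
\end{theorem}

\paragraph{Construction.}
Take two paths $x_1\to\dots\to x_p$ and $y_p\to\dots\to y_1$. For $i\in[p]$, add vertices $s_i,t_i$ and edges $s_i\to x_{i+1}$, $s_i\to y_{i-1}$, $x_i\to t_i$ and $y_i\to t_i$, omitting those whose index is out of range. Then $s_i$ reaches $t_j$ if and only if $i\ne j$.

\begin{proof}[Proof of Theorem~\ref{thm:unweighted}]
Put $\alpha_i=\phi(s_i)$, $\beta_i=\psi(t_i)$ and $\tau=\max_i\kappa_H(\alpha_i,\beta_i)$. We have $\kappa_G(s_i,t_i)=0$, and $\kappa_G(s_i,t_j)>0$ for $i\neq j$. Since $g$ is nondecreasing, $\kappa_H(\alpha_i,\beta_j)>\tau$ for all $i\ne j$. In particular $\tau$ is finite, the $\alpha_i$ are distinct, and the $\beta_i$ are distinct.

Let $S$ separate $\alpha_1$ from $\beta_1$, with $|S|\le\tau$. Suppose that $|S|<p-2$. Then $S$ misses at least two of $\alpha_2,\dots,\alpha_p$ and at least two of $\beta_2,\dots,\beta_p$. So it misses some $\alpha_i$ and $\beta_j$ with $1,i,j$ distinct. Each of the pairs $(\alpha_1,\beta_j)$, $(\alpha_i,\beta_j)$ and $(\alpha_i,\beta_1)$ has connectivity more than $\tau$, so it stays connected in $H-S$. This connects $\alpha_1$ to $\beta_1$, a contradiction. Hence $\tau\ge p-2$.

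Now fix $i$. If some $\beta_j$ with $j\ne i$ lies outside $N[\{\alpha_i\}]$, then $\deg(\alpha_i)\ge\kappa_H(\alpha_i,\beta_j)>\tau$. Otherwise $N[\{\alpha_i\}]$ contains $p-1$ of the $\beta_j$. In both cases $\deg(\alpha_i)\ge p-2$, and summing over $i$ proves the bound.
\end{proof}

\section{Concluding Remarks}

For affine reductions that preserve the variant, the worst-case size on sparse graphs is now known up to logarithmic factors. It is linear for the all-pairs and Steiner problems, and quadratic for the global and single-source problems. We have not ruled out every sparse reduction for the latter two. Theorem~\ref{thm:affine} does not cover reductions whose graph depends on the weights, reductions that make adaptive calls, or reductions that only test whether $\kappa$ reaches a given threshold. We also do not know whether the factor $\log^7 n$ can be removed.

\end{document}
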